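# Inner products in Richardson-Gaudin models from partial matchings

Claude

*Autonomous unpublished manuscript*

## Abstract

**We give a short proof of the determinant formulas of Claeys, Van Neck and De Baerdemacker for the inner product of an on-shell and an off-shell Bethe state in Richardson-Gaudin models. Both of their determinants equal one weighted sum over partial matchings between rapidities and inhomogeneities. The Bethe equations, read as a relation between a matrix and a transpose, remove every term of this sum except those that make up the inner product. No dual state, Cauchy inverse, Borchardt identity or earlier inner product formula is required. Slavnov's determinant, the normalization of dual states and the hyperbolic formulas follow from the same identity.**

## 1 Introduction

Bethe states are useful in practice largely because their overlaps are determinants. In Richardson-Gaudin models [1,2], the inner product of an on-shell and an off-shell state with $N$ excitations is given by Slavnov's $N\times N$ determinant [3,4]. For $L$ spins-1/2, Faribault and Schuricht [5] found that it is also proportional to an $L\times L$ determinant, in which the rapidities enter only through the eigenvalue-based variables. Claeys, Van Neck and De Baerdemacker [6] determined the constant of proportionality, found an equivalent $2N\times 2N$ determinant, recovered Slavnov's formula from it, and extended these results to hyperbolic models. The eigenvalue-based formula remains in use, for instance in the recent calculation of fermionic matrix elements [7].

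The derivation in [6], also presented in [8], has four stages. The on-shell state is first replaced by a dual state, whose existence has to be known. The resulting domain wall partition function is evaluated with Borchardt's identity and the inverse of a Cauchy matrix. An identity between determinants of different sizes is then established, and finally used to compare the normalizations of the state and its dual.

For the XXX chain, analogous formulas were obtained from Slavnov's formula in [9,10], and were related to separation of variables in [11]. Slavnov's formula itself has a short derivation due to Belliard and Slavnov [12]. It uses the off-shell action of the transfer matrix, a rank condition, and Izergin's determinant to fix the normalization.

Here we start from the definition of the states and need only one auxiliary identity, Eq. (18), which is proved by a partial fraction expansion. Both determinant formulas then follow from a single cancellation. The complete argument is contained in Sections 4 and 5.1. It uses no conserved charges, and not even the fact that on-shell states are eigenstates.

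Several ingredients have appeared before.

- The square case of (18) at $t=0$ is the formula of [5], and our induction adapts the residue argument given there. Related determinants for sums of Cauchy permanents occur in [13,14].
- The equality of two characteristic polynomials that follows from (16) and (18) is due to Gorsky, Zabrodin and Zotov [15], and was also derived in [6].
- The relation (21) is used in Appendix C of [6], for subsets of exactly $N$ inhomogeneities, to normalize the dual state. Related uses of the Bethe equations appear in [9,15,16].
- The differentiation matrix (19) is classical [17], and the change of basis in Section 5.2 is a confluent variant of the one in [11].

What is new, to our knowledge, is to expand the determinants in partial matchings and apply (21) to subsets of *every* size up to $N$. The small subsets cancel all unwanted terms, which makes the dual state unnecessary.

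Section 2 fixes the notation and Section 3 states the results. Section 4 proves the matching identity, and Section 5 applies it to inner products. Hyperbolic models are treated in Section 6, and we conclude in Section 7. Special cases and the details of the hyperbolic derivation are given in the appendices.

## 2 Richardson-Gaudin models

### 2.1 Bethe states

Consider $L$ spins-1/2 with distinct complex inhomogeneities $E=\{\epsilon_1,\dots,\epsilon_L\}$ and a coupling $g\neq0$. We abbreviate $\kappa=2/g$. For rapidities $V=\{v_1,\dots,v_N\}$ and $W=\{w_1,\dots,w_N\}$, always taken outside $E$, the Bethe states of the rational model are

$$
|W\rangle=\prod_{b=1}^N S^+(w_b)\,|\!\downarrow\dots\downarrow\rangle,\qquad
\langle V|=\langle\downarrow\dots\downarrow\!|\prod_{a=1}^N S^-(v_a),\qquad
S^\pm(u)=\sum_{i=1}^L\frac{S_i^\pm}{\epsilon_i-u}.
\tag{1}
$$

We call $V$ *on-shell* if its entries are distinct and satisfy the Bethe equations

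$$
\kappa+\sum_{i=1}^L\frac1{\epsilon_i-v_a}-2\sum_{c\neq a}\frac1{v_c-v_a}=0,\qquad a=1,\dots,N.
\tag{2}
$$

The eigenvalue-based variables are

$$
\Lambda_i(V)=\sum_{a=1}^N\frac1{\epsilon_i-v_a}.
\tag{3}
$$

### 2.2 Expansion in permanents

Collections of variables are treated as lists. Repeated values count as different elements, $\cup$ denotes concatenation, and $-X$ is the list $X$ with all signs reversed. For lists $Y$ and $I$ of equal length, $\operatorname{per}(Y|I)$ is the permanent of the Cauchy matrix $[1/(e-y)]_{y\in Y,\,e\in I}$. Empty permanents and determinants equal 1.

Since $(S_i^+)^2=0$, the coefficient in $|W\rangle$ of the basis state with up spins on $I\subseteq E$ is $\operatorname{per}(W|I)$. The same holds for $\langle V|$, so

$$
\langle V|W\rangle=\sum_{I\subseteq E,\ |I|=N}\operatorname{per}(V|I)\operatorname{per}(W|I).
\tag{4}
$$

Only Eqs. (2) and (4) enter the proof.

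## 3 Overview of the results

### 3.1 Inner products

Let $V$ be on-shell and $W$ arbitrary. The main result of [6] consists of two formulas. The first is

$$
\langle V|W\rangle=(-1)^N\left(\frac g2\right)^{L-2N}\det J_L,
\tag{5}
$$

with the $L\times L$ matrix

$$
(J_L)_{ij}=\begin{cases}
\dfrac2g+\Lambda_i(V)+\Lambda_i(W)-\displaystyle\sum_{k\neq i}\frac1{\epsilon_i-\epsilon_k}&\text{if } i=j,\\[2mm]
-\dfrac1{\epsilon_i-\epsilon_j}&\text{if } i\neq j.
\end{cases}
\tag{6}
$$

The second is defined whenever the entries of $V\cup W=\{x_1,\dots,x_{2N}\}$ are distinct, and reads

$$
\langle V|W\rangle=(-1)^N\det K_{2N},
\tag{7}
$$

with

$$
(K_{2N})_{ab}=\begin{cases}
\dfrac2g-\displaystyle\sum_{i=1}^L\frac1{x_a-\epsilon_i}+\sum_{c\neq a}\frac1{x_a-x_c}&\text{if } a=b,\\[2mm]
-\dfrac1{x_a-x_b}&\text{if } a\neq b.
\end{cases}
\tag{8}
$$

Under the same condition, Eq. (7) implies Slavnov's formula

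$$
\langle V|W\rangle=\frac{\det S}{\det U},
\tag{9}
$$

where $U$ and $S$ are the $N\times N$ matrices

$$
U_{ab}=\frac1{v_a-w_b},\qquad
S_{ab}=\frac1{(v_a-w_b)^2}\left(\sum_{i=1}^L\frac1{w_b-\epsilon_i}-2\sum_{c\neq a}\frac1{w_b-v_c}-\frac2g\right).
\tag{10}
$$

The denominator is Cauchy's determinant, $\det U=\prod_{a<b}(v_b-v_a)(w_a-w_b)\big/\prod_{a,b}(v_a-w_b)$, and is nonzero.

### 3.2 Gaudin and Izergin-Borchardt determinants

Two classical formulas are recovered in Appendix A. The norm of an on-shell state is $\langle V|V\rangle=\det G$, with the Gaudin matrix [2]

$$
G_{aa}=\sum_{i=1}^L\frac1{(\epsilon_i-v_a)^2}-\sum_{c\neq a}\frac2{(v_c-v_a)^2},\qquad
G_{ab}=\frac2{(v_a-v_b)^2}\quad(a\neq b).
\tag{11}
$$

For distinct rapidities, the overlap with a basis state is given by Borchardt's formula [18]

$$
\operatorname{per}(V|I)=\frac{\det\left[(e-v)^{-2}\right]_{v\in V,\,e\in I}}{\det\left[(e-v)^{-1}\right]_{v\in V,\,e\in I}}.
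\tag{12}
$$

## 4 Matchings of Cauchy matrices

### 4.1 The matching sum

Let $X$ and $F$ be lists of arbitrary lengths with no value in common. A *matching* is a collection of disjoint pairs $(x,e)$ with $x\in X$ and $e\in F$. Give each pair the weight $1/(e-x)$, and each unpaired element of $X$ the weight $t$. The total weight of all matchings is

$$
Z_t(X|F)=\sum_{\substack{Y\subseteq X,\ I\subseteq F\\ |Y|=|I|}}t^{|X|-|I|}\operatorname{per}(Y|I).
\tag{13}
$$

Three properties can be read off from this definition. At $t=0$ every element of $X$ must be paired, so

$$
Z_0(X|F)=\begin{cases}0&\text{if }|F|<|X|,\\ \operatorname{per}(X|F)&\text{if }|F|=|X|.\end{cases}
\tag{14}
$$

A matching of $V\cup W$ is obtained by first matching $W$ and then matching $V$ with what remains of $F$, so

$$
Z_t(V\cup W|F)=\sum_{\substack{Y\subseteq W,\ I\subseteq F\\ |Y|=|I|}}t^{|W|-|I|}\operatorname{per}(Y|I)\,Z_t(V|F\setminus I).
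\tag{15}
$$

Exchanging the two lists and reversing all signs preserves the weight of each pair, so for $t\ne0$

$$
Z_t(-F|-X)=t^{|F|-|X|}\,Z_t(X|F).
\tag{16}
$$

### 4.2 The matching sum as a determinant

Suppose that the entries of $X$ are distinct. Repetitions in $F$ are still allowed. Define a matrix indexed by $X$ through

$$
M(X|F)_{xx}=\sum_{e\in F}\frac1{e-x}-\sum_{y\in X\setminus x}\frac1{y-x},\qquad
M(X|F)_{xy}=\frac1{y-x}\quad(x\neq y).
\tag{17}
$$

We claim that

$$
\boxed{\ \det\left[t+M(X|F)\right]=Z_t(X|F)\ }
\tag{18}
$$

and prove this by induction on $|F|$, for all $X$ at once.

**Empty $F$.** Let $\omega(z)=\prod_{x\in X}(z-x)$ and $\Omega=\operatorname{diag}(\omega'(x))$. Differentiating the Lagrange polynomials $\ell_y(z)=\prod_{x\neq y}(z-x)/(y-x)$ gives

$$
\ell_y'(x)=\left[\Omega\,M(X|\emptyset)^T\,\Omega^{-1}\right]_{xy}.
\tag{19}
$$

Thus $M(X|\emptyset)^T$ represents $d/dz$ on polynomials of degree less than $|X|$. It is therefore nilpotent, and both sides of (18) equal $t^{|X|}$.

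**Adding an element $e$ to $F$.** The variable $e$ enters $M(X|F\cup e)$ only through one term $1/(e-x)$ in each diagonal entry. As a function of $e$, the determinant in (18) is thus rational with at most simple poles, located at the points of $X$. It tends to $\det[t+M(X|F)]$ as $e\to\infty$.

The residue at $e=x$ is the minor with row and column $x$ removed, evaluated at $e=x$. In the diagonal entry $y$ of this minor, the term $1/(e-y)$ cancels the term $-1/(x-y)$, so the minor equals $\det[t+M(X\setminus x|F)]$. The partial fraction expansion in $e$ is therefore

$$
\det[t+M(X|F\cup e)]=\det[t+M(X|F)]+\sum_{x\in X}\frac{\det[t+M(X\setminus x|F)]}{e-x}.
\tag{20}
$$

The sum $Z_t$ obeys the same recursion, because $e$ is either unpaired or paired with exactly one $x$. This proves (18).

## 5 From matchings to Slavnov's determinant

### 5.1 Inner products as matching sums

Let $V$ be on-shell. For *every* subset $I\subseteq E$,

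$$
\kappa+M(V|E\setminus I)=-M(V|I)^T.
\tag{21}
$$

Off the diagonal this is the antisymmetry of $1/(y-x)$, and on the diagonal it is exactly the Bethe equation (2). Taking determinants and using (18) and (14), we find

$$
Z_\kappa(V|E\setminus I)=(-1)^NZ_0(V|I)=\begin{cases}0&\text{if }|I|<N,\\ (-1)^N\operatorname{per}(V|I)&\text{if }|I|=N.\end{cases}
\tag{22}
$$

Now insert this in (15), with $t=\kappa$ and $F=E$. Only subsets with $|I|\le N$ occur there, and those with $|I|<N$ drop out. The remaining terms have $Y=W$, so by (4)

$$
Z_\kappa(V\cup W|E)=(-1)^N\sum_{|I|=N}\operatorname{per}(W|I)\operatorname{per}(V|I)=(-1)^N\langle V|W\rangle.
\tag{23}
$$

The two determinants are two ways of writing the left-hand side. With $X=V\cup W$, comparison of (6) and (8) with (17) shows that $K_{2N}=\kappa+M(X|E)$ and $J_L=\kappa+M(-E|-X)^T$. Hence, by (18) and (16),

$$
\det K_{2N}=Z_\kappa(X|E),\qquad \det J_L=Z_\kappa(-E|-X)=\kappa^{L-2N}Z_\kappa(X|E).
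$$

Together with (23), this proves (7) and (5). The second list in (18) may contain repetitions, so the proof of (5) includes coinciding rapidities, and in particular the norm $W=V$, without any limit.

### 5.2 Recovering Slavnov's determinant

Let $\phi$ be any function on $X$. By (19), the matrix $\operatorname{diag}(\phi(x))+M(X|\emptyset)^T$ is conjugate to the one that sends the values of a polynomial $f$ on $X$ to those of $f'+\phi f$. For any $|X|$ polynomials $f_j$ of degree less than $|X|$, we therefore have

$$
\det\left[f_j(x)\right]\,\det\left[\operatorname{diag}(\phi(x))+M(X|\emptyset)\right]=\det\left[f_j'(x)+\phi(x)f_j(x)\right].
\tag{24}
$$

Take $X=V\cup W$ and $\phi(z)=\kappa+\sum_i1/(\epsilon_i-z)$, so that the middle determinant is $\det K_{2N}$. With $P(z)=\prod_a(z-v_a)$, choose the $2N$ polynomials

$$
f_a(z)=\frac{P(z)^2}{(v_a-z)^2},\qquad h_a(z)=\frac{P(z)^2}{v_a-z},\qquad a=1,\dots,N.
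$$

The first family satisfies

$$
f_a'+\phi f_a=\beta_af_a,\qquad \beta_a(z)=\phi(z)+2\sum_{c\neq a}\frac1{z-v_c}.
$$

This expression vanishes on all of $V$. At $v_c$ with $c\neq a$ the polynomial $f_a$ has a double zero, and $\beta_a(v_a)=0$ is the Bethe equation. On $W$ we use $S_{ab}=-\beta_a(w_b)/(v_a-w_b)^2$. The second family satisfies $h_a(v_b)=0$ and $h_a'(v_b)=-\delta_{ab}P'(v_a)^2$.

Order the rows as $(f,h)$ and the columns as $(V,W)$, and put $A=\operatorname{diag}(P'(v_a)^2)$ and $B=\operatorname{diag}(P(w_b)^2)$. Then (24) reads

$$
\det\begin{bmatrix}A&*\\0&UB\end{bmatrix}\det K_{2N}=\det\begin{bmatrix}0&-SB\\-A&*\end{bmatrix}.
\tag{25}
$$

Cancelling $\det A\det B$ gives $\det U\det K_{2N}=(-1)^N\det S$. Combined with (7), this is (9).

## 6 Hyperbolic models

In the hyperbolic model, $S_i^\pm$ in (1) is replaced by $\sqrt{\epsilon_i}\,S_i^\pm$, and all inhomogeneities and rapidities are taken nonzero. Write $\gamma=1/g$, and let $\pi(X)$ be the product of the entries of $X$. The inner product and the Bethe equations become

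$$
\langle V|W\rangle_h=\sum_{|I|=N}\pi(I)\operatorname{per}(V|I)\operatorname{per}(W|I),\qquad
\frac{1+\gamma}{v_a}+\sum_{i=1}^L\frac1{\epsilon_i-v_a}-2\sum_{c\neq a}\frac1{v_c-v_a}=0.
\tag{26}
$$

The relevant matrices are

$$
\hat K(X|F)=\operatorname{diag}\!\left(\frac{1+\gamma}x\right)+M(X|F),\qquad
\hat J(F|X)=\operatorname{diag}\!\left(\frac\gamma e\right)+M(-F|-X)^T.
\tag{27}
$$

Let $\hat S$ be the matrix $S$ of (10) with $2/g$ replaced by $(1+\gamma)/w_b$. We also use the falling factorial $[d]_k=d(d-1)\cdots(d-k+1)$, with $[d]_0=1$ and $[d]_{-k}=1/[d+k]_k$.

For on-shell $V$, the hyperbolic formulas of [6] are

$$
\langle V|W\rangle_h=(-1)^N\pi(W)\det\hat K(V\cup W|E)=\pi(W)\,\frac{\det\hat S}{\det U},
\tag{28}
$$

$$
\pi(E)\det\hat J(E|V\cup W)=(-1)^N[\gamma]_{L-2N}\,\pi(V)\,\langle V|W\rangle_h.
\tag{29}
$$

As before, (28) requires distinct rapidities and (29) does not. Equation (29) holds for all $\gamma$ when $L\ge2N$, and away from the poles of $[\gamma]_{L-2N}$ when $L<2N$.

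No new determinant identity is needed. For suitable integer $\gamma$, the extra diagonal terms in (27) are produced by adding repeated zeros to the second list in (18). The resulting off-shell identities are polynomial in $\gamma$, and the cancellation of Section 5.1 then applies again. The details are in Appendix B.

## 7 Conclusion

The $L\times L$ and $2N\times2N$ determinants of [6] are one matching sum, read from either side of the matching. The on-shell condition enters through the matrix relation (21). It eliminates every matching in which an off-shell rapidity is left unpaired, and the remaining matchings add up to the inner product. The prefactor $(g/2)^{L-2N}$, previously obtained as a ratio of normalizations, accounts for the difference between the numbers of unpaired elements on the two sides.

## A Special cases and dual states

### A.1 Gaudin determinant

Since $\beta_a(v_a)=0$, we have $S_{ab}=[\beta_a(v_a)-\beta_a(w_b)]/(v_a-w_b)^2$, that is,

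$$
S_{ab}=\frac1{v_a-w_b}\left(\sum_{i=1}^L\frac1{(\epsilon_i-v_a)(\epsilon_i-w_b)}-\sum_{c\neq a}\frac2{(v_c-v_a)(v_c-w_b)}\right).
$$

Multiply column $b$ of both $S$ and $U$ by $v_b-w_b$, and let $W\to V$. The two matrices tend to $G$ and to the identity, respectively, so (9) gives $\langle V|V\rangle=\det G$.

### A.2 Izergin-Borchardt determinant

For $|I|=N$ and any distinct rapidities, (14) and (18) give the two Gaudin-like forms of [5],

$$
\operatorname{per}(V|I)=\det M(V|I)=\det M(-I|-V).
$$

Let $q(z)=\prod_{e\in I}(z-e)$. Apply (24) with $X=V$, $\phi=-q'/q$ and $f_e=q(z)/(e-z)$. Since $f_e'+\phi f_e=q(z)/(e-z)^2$, we obtain (12).

### A.3 Normalization of dual states

Let $V$ be on-shell. Suppose that a list $V'$ of $L-N$ dual rapidities satisfies $\Lambda_i(V')=\Lambda_i(V)+\kappa$ for all $i$, and put $|V'\rangle^{\vee}=\prod_aS^-(v_a')|\!\uparrow\dots\uparrow\rangle$. For $|I|=N$ and $I^c=E\setminus I$, its coefficient on the basis state $I$ is

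$$
\operatorname{per}(V'|I^c)=\det M(-I^c|-V')=\det\left[\kappa+M(-I^c|-V)\right]=\kappa^{L-2N}Z_\kappa(V|I^c).
$$

By (22), this equals $(-1)^N\kappa^{L-2N}\operatorname{per}(V|I)$. Hence

$$
|V\rangle=(-1)^N\left(\frac g2\right)^{L-2N}|V'\rangle^\vee,
$$

which is the normalization found in [6].

## B Derivations for the hyperbolic model

Throughout, $D(X|F)=\det\hat K(X|F)$, and $0^m$ denotes a list of $m$ zeros.

### B.1 Off-shell expansion

No Bethe equations are imposed in this subsection. Suppose first that $m=-1-\gamma$ is a nonnegative integer. Then $\hat K(X|F)=M(X|F\cup0^m)$, and (18) gives $D(X|F)=Z_0(X|F\cup0^m)$.

In the corresponding sum for $X\cup w$, the rapidity $w$ is always paired with some $e$. Multiply by $w$ and use

$$
\frac w{e-w}=\frac e{e-w}-1.
$$

The first term vanishes when $e$ is one of the added zeros. The second does not depend on $e$, and each complete matching of $X$ leaves $|F|+m-|X|$ choices for $e$. Therefore

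$$
w\,D(X\cup w|F)=\big(\gamma+|X\cup w|-|F|\big)D(X|F)+\sum_{e\in F}\frac e{e-w}\,D(X|F\setminus e).
\tag{30}
$$

Both sides are polynomials in $\gamma$, so (30) holds for every $\gamma$.

Now use (30) to remove the elements of a list $W$ one at a time. The difference between the lengths of the two lists drops by one when the first term is chosen, and is unchanged when a term of the sum is chosen. With $d=\gamma+|X\cup W|-|F|$, we obtain

$$
\pi(W)\,D(X\cup W|F)=\sum_{\substack{Y\subseteq W,\ I\subseteq F\\|Y|=|I|}}[d]_{|W|-|I|}\,\pi(I)\operatorname{per}(Y|I)\,D(X|F\setminus I).
\tag{31}
$$

### B.2 The determinants in the rapidities

The Bethe equations in (26) say that $\hat K(V|E\setminus I)=-M(V|I)^T$ for every $I\subseteq E$. Hence

$$
D(V|E\setminus I)=(-1)^NZ_0(V|I).
\tag{32}
$$

In (31) with $X=V$ and $F=E$, only the terms with $|I|=N$ survive, and their sum is $(-1)^N\langle V|W\rangle_h$. This is the first equality in (28). The second follows from Section 5.2 with $\phi(z)=(1+\gamma)/z+\sum_i1/(\epsilon_i-z)$, since that calculation used only $\beta_a(v_a)=0$.

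### B.3 The eigenvalue-based determinant

Let $X$ and $F$ each have distinct entries, and put $n=|F|-|X|$. Removing all rapidities in (31) gives

$$
\pi(X)\,D(X|F)=\sum_{\substack{Y\subseteq X,\ I\subseteq F\\|Y|=|I|}}[\gamma-n]_{|X|-|I|}\,\pi(I)\operatorname{per}(Y|I).
$$

If $\gamma$ is a nonnegative integer, (18) gives $\det\hat J(F|X)=Z_0(-F|(-X)\cup0^\gamma)$. In this sum a subset $I\subseteq F$ is paired with rapidities. The other elements $e$ of $F$ are paired with zeros, each with weight $1/e$, in $[\gamma]_{|F|-|I|}$ ways. Thus

$$
\pi(F)\det\hat J(F|X)=\sum_{\substack{Y\subseteq X,\ I\subseteq F\\|Y|=|I|}}[\gamma]_{|F|-|I|}\,\pi(I)\operatorname{per}(Y|I),
$$

which again extends to all $\gamma$ as a polynomial identity. Since $[\gamma]_{|F|-|I|}=[\gamma]_n\,[\gamma-n]_{|X|-|I|}$, comparing the two sums gives

$$
\pi(F)\det\hat J(F|X)=[\gamma]_{|F|-|X|}\,\pi(X)\,D(X|F).
\tag{33}
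$$

Taking $X=V\cup W$ and $F=E$ and using (28) proves (29) for distinct rapidities. Continuity in $W$ removes that restriction.

### B.4 Dual states

Let $V$ be on-shell, and suppose that $L-N$ dual rapidities satisfy $\Lambda_i(V')=\Lambda_i(V)+\gamma/\epsilon_i$. For $|I|=N$, we have $\operatorname{per}(V'|I^c)=\det\hat J(I^c|V)$, as in Appendix A.3. Equations (33) and (32) then give

$$
\pi(I^c)\operatorname{per}(V'|I^c)=(-1)^N[\gamma]_{L-2N}\,\pi(V)\operatorname{per}(V|I).
$$

Dividing by $\prod_{e\in I^c}\sqrt e$ yields the hyperbolic normalization of [6],

$$
|V'\rangle^\vee=(-1)^N[\gamma]_{L-2N}\,\frac{\pi(V)}{\prod_{i=1}^L\sqrt{\epsilon_i}}\,|V\rangle.
$$
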